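\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{typearea}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sinf}{\widehat{\cS}_\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator*{\colim}{colim}

\title{One triangle, one colimit, and morphisms at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
For the quotient of a smooth proper category by a Serre-invariant subcategory,
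Kuwagaki and Shende expressed morphisms in Efimov's formal punctured
neighborhood of infinity as a cone of unit maps. We give a short proof: their
formula is the filtered colimit of a single exact triangle, whose first term is
constant by Serre duality.
\end{abstract}

Efimov \cite{Efimov} measures the failure of a dg category $\cS$ over a field
$\bK$ to be proper by a functor $\cS \to \Sinf$ to its algebraizable categorical
formal punctured neighborhood of infinity. Suppose $\cS$ is presented by a
localization sequence
\begin{equation}\label{seq}
0 \to \cK \xrightarrow{j} \cC \xrightarrow{i^L} \cS \to 0
\end{equation}
with $\cC$ smooth and locally proper. Let $\cK^{pp} \subset \Mod\cK$ consist of
the modules whose values are perfect complexes over $\bK$. Restriction of Yoneda
modules gives a functor $j^R \colon \cC \to \cK^{pp}$ extending the Yoneda
embedding of $\cK$. By the main theorem of \cite{Efimov}, for $c, d \in \cC$ we
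have
\begin{equation}\label{efimov}
\Hom_{\Sinf}(c,d) = \Hom_{\cK^{pp}/\cK}(j^R c, j^R d).
\end{equation}

Starting from \eqref{efimov}, Kuwagaki and Shende proved the following result.
Our aim is to give a simpler proof.

\begin{theorem}[\cite{KS}]\label{main}
In \eqref{seq}, let $\cC$ be smooth and locally proper, with Serre functor $\Phi$
preserving $\cK$. Write $i \colon \Mod\cS \to \Mod\cC$ for restriction along
$i^L$. Then, naturally in $c, d \in \cC$,
$$\Hom_{\Sinf}(c,d) \cong
\Cone\bigl(\Hom_{\Mod\cC}(ii^L c, d) \to \Hom_{\Mod\cC}(c, ii^L d)\bigr),$$
where the arrow composes with the units $c \to ii^L c$ and $d \to ii^L d$.
\end{theorem}

\begin{remark}
The hypothesis on $\Phi$ is used, here as in \cite{KS}, only in the form
$\Phi^{-1}(\cK) \subset \cK$. This inclusion is also necessary for the formula;
see Remark \ref{converse}.
\end{remark}

The argument of \cite{KS} embeds $\Sinf$ in an auxiliary quotient
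$(\Mod\cC)/\cK$, computes four kinds of morphism spaces there by means of roofs,
and assembles them in an iterated cone. We replace these three steps by one
observation: morphisms to $d$ in $\cC/\cK$ and morphisms to $j^R d$ in
$\cK^{pp}/\cK$ are colimits over \emph{the same} category, that of maps from
objects of $\cK$ to $d$. The two quotients can therefore be compared term by
term. From \cite{KS} we keep the localization triangle and the vanishing in
Lemma \ref{serre}, which we reprove. The comparison is of the kind familiar from
Tate cohomology, where one localizes a completion; see e.g.\ \cite{Greenlees}.

Appendix \ref{calkin}, which the main proof does not use, shows that even
\eqref{efimov} can be avoided: the theorem also follows in a few lines from the
original definition of $\Sinf$.

Two examples indicate what the colimit does.

\begin{example}[Coherent sheaves]
Let $\cC = \Coh(\bP^1)$, let $\cK$ consist of the complexes supported at the point
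$t = 0$, and take $c = d = \cO$. The colimit may be taken along the sheaves
$t^{-n}\cO$, $n \geq 0$. On morphisms from $\cO$ to $t^{-n}\cO$, the functor
$j^R$ is Laurent expansion at $0$:
$$\bK \oplus \bK t^{-1} \oplus \dots \oplus \bK t^{-n}
\hookrightarrow t^{-n}\bK[[t]].$$
Both sides grow with $n$, but the cokernel is always $\bK[[t]]/\bK$. In the
colimit we find $\bK[t^{-1}] \hookrightarrow \bK((t))$, which is the map
$\Hom_\cS(\cO,\cO) \to \Hom_{\Sinf}(\cO,\cO)$.
\end{example}

\begin{example}[Fukaya categories]
In \cite{KS}, the theorem is applied to the Fukaya category $\cC$ of a Weinstein
manifold with a total stop, with $\cK$ generated by the linking disks. There
$ii^L d$ is the colimit of the wrappings of $d$, and one recovers the description
of morphisms at infinity by Rabinowitz wrapping, due to Ganatra--Gao--Venkatesh
\cite{GGV}. The objects $d/k$ below are the algebraic counterparts of these
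wrappings.
\end{example}

\vspace{2mm}
We turn to the proof of Theorem \ref{main}.

\vspace{2mm}
Modules are right modules, all operations are derived, and an unadorned $\Hom$
is the morphism complex in $\Mod\cC$. By Morita invariance we may take $\cK$ and
$\cC$ to be pretriangulated and idempotent complete. We use two standard facts
about quotients.

First, $j$ and $i^L$ extend to module categories, as left adjoints of the
restriction functors $j^R$ and $i$. The functor $i$ is fully faithful, we have
$\Hom(c, ii^L d) = \Hom_\cS(c,d)$ for $c, d \in \cC$, and the counit and unit form
an exact triangle \cite[\S 4]{Drinfeld}:
\begin{equation}\label{localization}
jj^R \to \mathrm{id} \to ii^L \to .
\end{equation}

Second, let $\cT$ be any small pretriangulated dg category containing $\cK$ as a
full subcategory, and let $x, y \in \cT$. The $\infty$-category $\cK_{/y}$ of maps
$k \to y$ with $k \in \cK$ is filtered. Writing $y/k$ for the cone of such a map,
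the quotient functor induces an isomorphism
\begin{equation}\label{verdier}
\colim_{k \in \cK_{/y}} \Hom_\cT(x, y/k) \xrightarrow{\sim} \Hom_{\cT/\cK}(x,y).
\end{equation}
This is Verdier's calculus of fractions; see \cite[Theorem I.3.3(ii)]{NS}, applied
to all shifts of $x$.

\begin{lemma}\label{serre}
For $c, k \in \cC$ we have $\Hom(ii^L c, k) \cong \Hom_\cS(\Phi^{-1}k, c)^*$. In
particular, $\Hom(ii^L c, k) = 0$ if $\Phi^{-1}k \in \cK$.
\end{lemma}
\begin{proof}
Serre duality gives $\Hom(M, k) \cong \Hom(\Phi^{-1}k, M)^*$, naturally in
$M \in \cC$. Both sides send colimits in $M$ to limits, since $\Phi^{-1}k$ is
compact. So the isomorphism extends to all $M \in \Mod\cC$. Take $M = ii^L c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Evaluate \eqref{localization} at $c$ and take morphisms to an object $e \in \cC$.
By the adjunction between $j$ and $j^R$, we obtain an exact triangle, natural in
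$c$ and $e$:
\begin{equation}\label{triangle}
\Hom(ii^L c, e) \to \Hom_\cC(c, e) \to \Hom_{\cK^{pp}}(j^R c, j^R e) \to .
\end{equation}
Put $e = d/k$ and take the colimit over $k \in \cK_{/d}$.
\begin{itemize}
\item The first term is constant with value $\Hom(ii^L c, d)$, because
$\Hom(ii^L c, k) = 0$ by Lemma \ref{serre}.
\item The second term has colimit $\Hom_\cS(c,d) = \Hom(c, ii^L d)$, by
\eqref{verdier} for $\cT = \cC$.
\item The third term has colimit $\Hom_{\Sinf}(c,d)$, by \eqref{verdier} for
$\cT = \cK^{pp}$ and \eqref{efimov}. Indeed, $j^R$ identifies $\cK_{/d}$ with
$\cK_{/j^R d}$ by the Yoneda lemma, and $j^R(d/k) = (j^R d)/k$ by exactness.
\end{itemize}
The colimit is thus an exact triangle
$$\Hom(ii^L c, d) \to \Hom(c, ii^L d) \to \Hom_{\Sinf}(c,d) \to ,$$
and each step is functorial in $c$ and $d$. The first arrow can be read off at
$k = 0$. It is the composite
$\Hom(ii^L c, d) \to \Hom(c,d) \to \Hom(c, ii^L d)$ of the maps induced by the two
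units, as required.
\end{proof}

\begin{remark}\label{converse}
Conversely, assume nothing about $\Phi$, and suppose the formula of Theorem
\ref{main} holds for all $c, d$. Take $d \in \cK$ and $c = \Phi^{-1}d$. Since $d$
vanishes in $\cS$, the formula says that $\Hom(ii^L c, d) = 0$. Lemma \ref{serre}
then gives $\Hom_\cS(c,c) = 0$, so $c \in \cK$. Thus the formula holds if and only
if $\Phi^{-1}(\cK) \subset \cK$.
\end{remark}

\appendix

\section{Starting from the definition of $\Sinf$}\label{calkin}

Here we prove Theorem \ref{main} without \eqref{efimov} or \eqref{verdier}.

Let $M, N$ be modules over a dg category $\cA$. The linear maps from $M$ to $N$
form an $\cA$-bimodule $\Hom_\bK(M,N)$, with Hochschild cochain complex
$\Hom_{\Mod\cA}(M,N)$. The maps of finite rank form a sub-bimodule
$M^* \otimes_\bK N$. Denote its Hochschild cochain complex by
$$F_\cA(M,N) := \Hom_{\cA \otimes \cA^{op}}(\cA, M^* \otimes_\bK N).$$
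Efimov defines morphisms in $\Sinf$ as Hochschild cochains with values in linear
maps between Yoneda modules, modulo those of finite rank \cite{Efimov}; see also
\cite[\S 2]{GGV}. In other words,
$$\Hom_{\Sinf}(c,d) =
\Cone\bigl(F_\cS(i^L c, i^L d) \to \Hom_{\Mod\cS}(i^L c, i^L d)\bigr).$$
The use of smoothness below to control the finite rank term is standard; it
underlies the description of $\Sinf$ by the inverse dualizing bimodule in
\cite[\S 2]{GGV} and \cite[\S 4]{RTW}.

\begin{proof}[Second proof of Theorem \ref{main}]
Full faithfulness of $i$ means that $\cS \otimes_\cC \cS \to \cS$ is an
isomorphism. By adjunction, the Hochschild cochains of any $\cS$-bimodule may
therefore be computed over $\cC$. So $\Hom_{\Sinf}(c,d)$ is the cone of the bottom
arrow in the commutative square
$$
\begin{tikzcd}
F_\cC(ii^L c, d) \arrow[r] \arrow[d] & \Hom(ii^L c, d) \arrow[d] \\
F_\cC(ii^L c, ii^L d) \arrow[r] & \Hom(ii^L c, ii^L d).
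\end{tikzcd}
$$
The top arrow is an isomorphism. Indeed, by local properness the module $d$ takes
values in perfect complexes, so $M^* \otimes_\bK d \to \Hom_\bK(M,d)$ is a
quasi-isomorphism for every $M$.

The left arrow is an isomorphism too. For $k \in \cK$, the same reasoning and Lemma
\ref{serre} give $F_\cC(ii^L c, k) \cong \Hom(ii^L c, k) = 0$. By smoothness the
diagonal bimodule is compact, so $F_\cC(ii^L c, -)$ preserves colimits. Hence it
kills $jj^R d$, which is a colimit of objects of $\cK$ and is the fiber of
$d \to ii^L d$.

The bottom and right arrows therefore have the same cone. Finally, the unit of $c$
identifies $\Hom(ii^L c, ii^L d)$ with $\Hom(c, ii^L d)$, and this turns the right
arrow into the arrow of the theorem.
\end{proof}

\end{document}
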